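# Square function estimates for rough kernels: the sharp modulus of continuity, and no smoothness on uniformly rectifiable sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hofmann, Mitrea, Mitrea and Morris proved that, for Hölder continuous kernels, the square function estimate on an Ahlfors regular set is equivalent to T(1), local T(b), big pieces and $L^p$ conditions. They deduced the estimate on uniformly rectifiable sets for gradients of odd homogeneous $C^2$ kernels. We determine exactly which moduli of continuity can replace the Hölder condition; the answer is strictly weaker than the Dini condition. For homogeneous convolution kernels in codimension less than two, we show that no continuity is needed. Finally, we prove the square function estimate on every uniformly rectifiable set of codimension one for every even homogeneous kernel that is bounded and has mean zero on the sphere.

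## 1. Introduction

### 1.1 Setting

Let $(X,\rho,\mu)$ be an $m$-dimensional Ahlfors–David regular (ADR) quasi-metric space. Let $E\subset X$ be a closed set carrying a $d$-dimensional ADR Borel regular measure $\sigma$, where $0<d<m$, and write $\delta=\operatorname{dist}(\cdot,E)$. Let $\theta$ be a Borel kernel such that, for some $\upsilon>0$,
$$|\theta(x,y)|\le C\rho(x,y)^{-d-\upsilon}.\tag{1.1}$$
On $X\setminus E$ put
$$Tf(x)=\delta(x)^\upsilon\int_E\theta(x,y)f(y)\,d\sigma(y),\qquad d\nu=\delta^{d-m}d\mu .$$
The *square function estimate* is
$$\|Tf\|_{L^2(\nu)}\le C\|f\|_{L^2(\sigma)}.\tag{SFE}$$
It does not depend on the choice of $\sigma$, since $\sigma$ is comparable to Hausdorff measure. The conical square function of aperture $\kappa>0$ is
$$S_\kappa u(y)=\Big(\int_{\rho(x,y)<(1+\kappa)\delta(x)}|u|^2\,\delta^{-m}d\mu\Big)^{1/2},\qquad y\in E .$$

A *modulus* is a continuous increasing concave function $\omega$ on $[0,\infty)$ that vanishes exactly at $0$. We consider the condition
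$$|\theta(x,y)-\theta(x,y')|\le C\,\omega\Big(\frac{\rho(y,y')}{\rho(x,y)}\Big)\rho(x,y)^{-d-\upsilon}\quad\text{if }\rho(y,y')\le\tfrac12\rho(x,y).\tag{1.2}$$

There are a metric $\rho_1$ and $\beta\le1$ with $\rho\approx\rho_1^{1/\beta}$ [HMMM, §2.1]. Passing to $\rho_1$ divides $m,d,\upsilon$ by $\beta$ and preserves (1.1) and (1.2). We therefore assume that $\rho$ is a metric.

### 1.2 Previous results

We use the numbering of the January 2013 arXiv version of [HMMM]. Its Theorem 1.1 assumes $\omega(t)=t^\alpha$. It shows that (SFE) is equivalent to Carleson, local T(b), big pieces, weak type and $L^p$ conditions. Its Theorem 1.3 proves (SFE) on uniformly rectifiable (UR) sets of dimension $n$ in $\mathbb R^{n+1}$ for $\theta(x,y)=\nabla K(x-y)$, where $K$ is odd, homogeneous of degree $-n$ and of class $C^2$.

The relevant later work is as follows.

* Martikainen, Mourgoglou and Vuorinen [MMV] proved a local T(b) theorem with weak type testing for non-doubling measures on closed subsets of Euclidean space. Their kernels are Hölder continuous.
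* Martikainen and Mourgoglou [MM] generalised the UR theorem using Tolsa's $\alpha$-numbers. That method needs $\theta$ to be Lipschitz in $y$, which again means two derivatives of $K$.
* Zorin-Kranich [Z] treated intrinsic square functions on spaces of homogeneous type under Dini and log-Dini conditions. For singular integrals, Li [L] recently proved the T(1) theorem under the Dini condition $\int_0^1\omega(t)\,dt/t<\infty$.

To my knowledge, no T(1) theorem for general square function kernels was known below the Dini condition. Nor was the UR theorem known for all $K\in C^{1,\alpha}$ with $\alpha<1$.

### 1.3 New results

Let $\mathbb D_k$, for $2^{-k}\lesssim\operatorname{diam}E$, be Christ's dyadic cubes ([C], [HMMM, §2.2]). They form nested partitions of $E\setminus Z$, where $\sigma(Z)=0$. A cube $Q\in\mathbb D_k$ has side length $\ell(Q)=2^{-k}$ and diameter $\lesssim\ell(Q)$, and it contains a ball of $E$ of radius $\approx\ell(Q)$. For some $\eta_0>0$,
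$$\sigma\{y\in Q:\operatorname{dist}(y,E\setminus Q)\le t\,\ell(Q)\}\lesssim t^{\eta_0}\sigma(Q).\tag{1.3}$$
Cubes are labelled by their generation, and $P\subset Q$ means that $P$ is $Q$ or a descendant of $Q$.

Fix a Borel map $\pi:X\setminus E\to E\setminus Z$ with $\rho(x,\pi x)<2\delta(x)$, and set
$$W_Q=\{x:\pi x\in Q,\ \ell(Q)/2<\delta(x)\le\ell(Q)\},\qquad Su(y)^2=\sum_{P\ni y}\frac1{\sigma(P)}\int_{W_P}|u|^2d\nu .$$
Define $S_Qu$ by restricting the sum to $P\subset Q$. Averages over $Q$ are written $\langle f\rangle_Q$.

We call (SFE) property $\mathrm{BP}^0$. We say that $E$ has $\mathrm{BP}^k$ if, for each $y\in E$ and each finite $r\le\operatorname{diam}E$, there is a closed $d$-ADR set $E'$ that has $\mathrm{BP}^{k-1}$ for the same kernel and satisfies $\sigma(E\cap E'\cap B(y,r))\gtrsim r^d$. All constants must be uniform in $y$ and $r$.

**Theorem 1.** *Assume (1.1) and one of the following two conditions.*

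**(M)** *Condition (1.2) holds with a modulus satisfying*
$$\int_0^1\frac{\omega(t)}{t\sqrt{\log(e/t)}}\,dt<\infty.\tag{1.4}$$

**(H)** *$X=\mathbb R^m$, $d>m-2$, and $\theta(x,y)=\Omega\big(\frac{x-y}{|x-y|}\big)|x-y|^{-d-\upsilon}$ with $\Omega$ a bounded Borel function.*

*Then the following are equivalent, with quantitative dependence of the constants.*

(a) *(SFE) holds.*

(b) *$\int_{B(y,r)\setminus E}|T1|^2d\nu\lesssim r^d$ for all $y\in E$ and $r>0$.*

(c) *There are $q>1$, $C_0<\infty$ and a function $\epsilon(\lambda)\to0$ (as $\lambda\to\infty$) with the following property. Every cube $Q$ admits a function $b_Q$ and a cube $\tilde Q\subset Q$ such that*
$$\ell(\tilde Q)\ge\ell(Q)/C_0,\qquad\|b_Q\|_q^q\le C_0\sigma(Q),\qquad|\langle b_Q\rangle_{\tilde Q}|\ge1/C_0,$$
$$\sigma\{y\in Q:\ b_Q(y)\ne0,\ S_Q(Tb_Q)(y)>\lambda\}\le\epsilon(\lambda)\sigma(Q)\quad\text{for all }\lambda>0.$$

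(d) *$E$ has $\mathrm{BP}^k$ for some $k\ge1$.*

(e) *For some $p,\kappa\in(0,\infty)$, we have $\sigma\{S_\kappa(T1_Q)>\lambda\}\lesssim\lambda^{-p}\sigma(Q)$ for all cubes $Q$ and all $\lambda>0$.*

(f) *$\|S_\kappa(Tf)\|_p\lesssim\|f\|_p$ for all $1<p<\infty$ and $\kappa>0$.*

These correspond to items (1), (4), (7), (9)–(10), (11) and (12) of [HMMM, Theorem 1.1], with weaker testing in (c) and (e). We make no claim about the Hardy space range $p\le1$ of item (12), which is tied to the Hölder exponent, or about item (13) with $q\neq2$.

For $\omega(t)\approx(\log1/t)^{-a}$, condition (1.4) means $a>1/2$, whereas the Dini condition means $a>1$. Condition (1.4) cannot be weakened at all.

**Theorem 2.** *Let $\omega$ be any modulus that fails (1.4). Take $X=\mathbb R^2$, $E=\mathbb R\times\{0\}$ and $d=\upsilon=1$. There is a kernel satisfying (1.1) and (1.2) for which $T1=0$ but (SFE) fails.*

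On UR sets the size condition alone suffices.

**Theorem 3.** *Let $\Omega\in L^\infty(S^n)$ be even with mean zero, and let $\theta(x)=\Omega(x/|x|)|x|^{-n-1}$. For every $n$-dimensional UR set $E\subset\mathbb R^{n+1}$,*
$$\int_{\mathbb R^{n+1}\setminus E}|\theta*(f\sigma)|^2\,\delta\,dx\le C\|\Omega\|_\infty^2\int_E|f|^2d\sigma,\tag{1.5}$$
*where $C$ depends only on $n$ and the ADR and UR constants. The $L^p$ bounds (f) also hold. Conversely, if $\Omega\in L^\infty(S^n)$ and (SFE) holds on every hyperplane, then $\Omega$ is even and has mean zero.*

In particular, the $L^2$ and $L^p$ ($1<p<\infty$) estimates of [HMMM, Theorem 1.3] hold for every odd $K$, homogeneous of degree $-n$, that is merely **Lipschitz** on the sphere. Indeed, each $\partial_iK$ is then even and bounded on the sphere. It has mean zero there by the divergence theorem on an annulus.

## 2. Proof of Theorem 1

Let $\mathcal M$ be the Hardy–Littlewood maximal operator on $E$. We use the Fefferman–Stein vector-valued maximal inequality (see [GLY]), Burkholder's square function inequality for Hilbert-space-valued martingales, and the dyadic Carleson embedding theorem. In this section $\varepsilon$ denotes small positive constants.

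### 2.1 Preliminaries

If $E$ is bounded, the sets $W_Q$ miss a region where $\delta\gtrsim\operatorname{diam}E$. There $|Tf|\lesssim\delta^{-d}\|f\|_1$. This region therefore contributes $O(\|f\|_2)$ to (SFE) and $O(\langle|f|\rangle_E)$ to $S_\kappa(Tf)$, and we discard it. Then $\|Su\|_2=\|u\|_{L^2(\nu)}$.

We have the usual change of aperture:
$$\|Su\|\approx\|S_\kappa u\|\quad\text{in }L^p\text{ and in }L^{p,\infty},\qquad0<p<\infty.\tag{2.1}$$
Indeed, each of the two functions is comparable to one of the form $(\int1_{A_x}(y)|u(x)|^2\delta^{-m}d\mu(x))^{1/2}$, with $A_x\subset E\cap B(x,C\delta(x))$ and $\sigma(A_x)\gtrsim\delta(x)^d$. For two such families, $1_{A_x}\lesssim_N(\mathcal M1_{A_x'})^N$. Take $N>\max(1,1/p)$ and apply the Fefferman–Stein inequality in $L^{pN}(L^{2N})$. For $L^{p,\infty}$, use the weak type version of that inequality, which follows by interpolation.

Put $p_k(y,z)=2^{-k\upsilon}(2^{-k}+\rho(y,z))^{-d-\upsilon}$. For $Q\in\mathbb D_k$, $x\in W_Q$ and $y\in Q$, the size condition gives
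$$\delta(x)^\upsilon|\theta(x,z)|\lesssim p_k(y,z),\qquad|Tg(x)|\lesssim\mathcal Mg(y).\tag{2.2}$$
Also $\nu(W_Q)\lesssim\sigma(Q)$. Hence, if $|u(x)|\le h_k(y)$ for all such $k,Q,x,y$, then $Su\lesssim(\sum_kh_k^2)^{1/2}$.

### 2.2 The remainder estimate

Following Coifman and Meyer, define $Rf=Tf-\langle f\rangle_QT1$ on $W_Q$. The next proposition is the only place where (M) or (H) is used.

**Proposition 4.** *$\|S(Rf)\|_p\lesssim\|f\|_p$ for $1<p<\infty$.*

*Proof.* Let $\mathbb E_k$ be the conditional expectation onto $\mathbb D_k$, and let $\Delta_k=\mathbb E_k-\mathbb E_{k-1}$. If $E$ is bounded, put $\mathbb E_k=0$ above the top generation. For $Q\in\mathbb D_k$ we have
$$Rf=T(\mathbb E_kf-\langle f\rangle_Q)+\sum_{N\ge1}T\Delta_{k+N}f\quad\text{on }W_Q.\tag{2.3}$$

*The first term.* For $y\in Q$, this term is bounded by $C\sum_{i\ge0}H_k\Delta_{k-i}f(y)$, where
$$H_kg(y)=\int p_k(y,z)|g(z)-g(y)|\,d\sigma(z)\lesssim\mathcal Mg(y)\quad\text{a.e.}$$
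If $g$ is constant on the cubes of $\mathbb D_{k-i}$, then Cauchy–Schwarz and (1.3) give
$$\|H_kg\|_2^2\lesssim\sum_{P\in\mathbb D_{k-i}}|\langle g\rangle_P|^2\int_P\big(1+2^k\operatorname{dist}(y,E\setminus P)\big)^{-\upsilon}d\sigma(y)\lesssim2^{-2\varepsilon i}\|g\|_2^2 .$$
So the sublinear operator $f\mapsto(\sum_k|H_k\Delta_{k-i}f|^2)^{1/2}$ has norm $O(2^{-\varepsilon i})$ on $L^2$. By the Fefferman–Stein and Burkholder inequalities, it has norm $O(1)$ on every $L^p$ with $1<p<\infty$. Interpolate and sum over $i$.

*The second term under (M).* Group the scales into blocks,
$$g_{k,l}=\sum_{2^l\le N<2^{l+1}}\Delta_{k+N}f,\qquad l\ge0.$$
Such blocks are also used in [L]. The function $g_{k,l}$ has mean zero on every cube of generation $k+2^l-1$. By (1.2), or by (2.2) for small $l$,
$$|Tg_{k,l}(x)|\lesssim\omega(2^{-2^l})\,\mathcal Mg_{k,l}(y)\qquad(x\in W_Q,\ y\in Q).$$
The $\ell^2$-valued function $(g_{k,l})_k$ equals $\sum_jv_j\Delta_jf$, with constant vectors $v_j$ of norm at most $2^{l/2}$. By Burkholder's inequality its $L^p(\ell^2)$ norm is $O(2^{l/2}\|f\|_p)$. The Fefferman–Stein inequality now bounds the total contribution by
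$$C\|f\|_p\sum_l2^{l/2}\omega(2^{-2^l}).$$
The substitution $t=2^{-s}$ shows that this series converges exactly when (1.4) holds.

*The second term under (H).* We use Fourier decay and interpolation, in the spirit of [DR]. By (2.2), the $N$-th term of (2.3) contributes $O(\|f\|_p)$ for every $1<p<\infty$. It therefore suffices to obtain geometric decay in $N$ for $p=2$. By orthogonality of the $\Delta_j$, this follows from
$$\int_{2^{-k-1}<\delta\le2^{-k}}|Tg|^2d\nu\lesssim2^{-2\varepsilon N}\|g\|_2^2\qquad\text{whenever }\mathbb E_{k+N-1}g=0.\tag{2.4}$$
Rescale so that $k=0$, and put $W=\{1/2<\delta\le1\}$. We may assume that $g$ has bounded support.

On $|x|\ge1/2$, write the convolution kernel as $\sum_{j\ge0}\theta_j$. Here $\theta_j(x)=\theta(x)\chi(2^{-j}|x|)$, with $\chi$ smooth and supported in $[1/4,1]$. Since $|W\cap B(y,2^j)|\lesssim2^{jd}$, Schur's test gives
$$\|\theta_j*(g\sigma)\|_{L^2(W)}\lesssim2^{-j\upsilon}\|g\|_2.\tag{2.5}$$

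Let $\varphi_r$ be a standard mollifier of radius $r\le1$. Schur's test also gives $\|\varphi_r*(g\sigma)\|^2_{L^2(\mathbb R^m)}\lesssim r^{d-m}\|g\|_2^2$. This yields Strichartz's bound
$$\int_{|\xi|\le L}|\widehat{g\sigma}|^2d\xi\lesssim L^{m-d}\|g\|_2^2\qquad(L\ge1).$$
In polar coordinates,
$$|\hat\theta_0(\xi)|\lesssim\int_{S^{m-1}}(1+|\xi\cdot e|)^{-2}de\lesssim(1+|\xi|)^{-1},$$
so $|\hat\theta_j(\xi)|\lesssim2^{Cj}(1+|\xi|)^{-1}$. Since $0<m-d<2$, it follows that
$$\|(\theta_j-\theta_j*\varphi_r)*(g\sigma)\|^2_{L^2(\mathbb R^m)}\lesssim2^{Cj}\|g\|_2^2\sum_{i\ge0}\min(r^2,4^{-i})2^{i(m-d)}\lesssim2^{Cj}r^{2-m+d}\|g\|_2^2 .$$

The function $\theta_j*\varphi_r$ is $O(1/r)$-Lipschitz and supported in $B(0,2^{j+1})$. The cancellation of $g$ and Schur's test give
$$\|\theta_j*\varphi_r*(g\sigma)\|_{L^2(\mathbb R^m)}\lesssim2^{Cj}r^{-1}2^{-N}\|g\|_2 .$$
Taking $r=2^{-N/2}$ bounds the left side of (2.5) by $C2^{Cj-\varepsilon N}\|g\|_2$. Summing the smaller of this bound and (2.5) over $j$ proves (2.4). ∎

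### 2.3 The equivalences

Put $\alpha_Q=\int_{W_Q}|T1|^2d\nu$, so that $\alpha_Q\lesssim\sigma(Q)$. By covering, (b) is equivalent to
$$\sum_{P\subset Q}\alpha_P\lesssim\sigma(Q)\quad\text{for all cubes }Q.\tag{2.6}$$

**(b)⇒(f).** We have $S(Tf)\le S(Rf)+\Pi f$, where
$$(\Pi f)^2=\sum_Q\alpha_Q|\langle f\rangle_Q|^2\,1_Q/\sigma(Q).$$
For $p\ge2$, Carleson embedding gives $\int(\Pi f)^2h\,d\sigma\lesssim\int(\mathcal Mf)^2\mathcal Mh\,d\sigma$ for $h\geq0$. Hence $\|\Pi f\|_p\lesssim\|f\|_p$ by duality. For $p<2$, use
$$\Pi f\lesssim(\mathcal Mf)^{1-p/2}\Big(\sum_Q\alpha_Q|\langle f\rangle_Q|^p\,1_Q/\sigma(Q)\Big)^{1/2},$$
followed by Hölder's inequality and Carleson embedding. Proposition 4 and (2.1) now give (f).

**The immediate implications.** Condition (f) implies (a) and (e). Taking $E'=E$ shows that (a) implies (d). Taking $b_Q=1_Q$ and using (2.1) shows that (e) implies (c).

**(c)⇒(b).** This combines the stopping time of [HMMM] with a John–Nirenberg argument as in [AHLT]. Multiplying $b=b_Q$ by a constant of modulus at most $C_0$, assume $\langle b\rangle_{\tilde Q}=1$. Let $\mathcal G$ be the set of $y\in\tilde Q$ such that $\operatorname{Re}\langle b\rangle_P>1/2$ whenever $y\in P\subset\tilde Q$.

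Decomposing $\tilde Q\setminus\mathcal G$ into maximal cubes on which this inequality fails gives
$$\sigma(\tilde Q)\le\int_{\mathcal G}|b|\,d\sigma+\tfrac12\sigma(\tilde Q).$$
By Hölder's inequality, $\sigma(\mathcal G)\ge2\eta\sigma(Q)$ for a uniform $\eta>0$. Almost everywhere on $\mathcal G$ we have $b\ne0$ and
$$S_Q(T1)\le C+2S_Q(Tb)+2S(Rb).$$
By (c), and by Proposition 4 with $p=q$, there is a uniform $\lambda$ such that
$$\sigma\{y\in Q:S_Q(T1)(y)>\lambda\}\le(1-\eta)\sigma(Q).$$

Let $Q_i\subset Q$ be the maximal cubes with $\sum_{Q_i\subset P\subset Q}\alpha_P/\sigma(P)>\lambda^2$. Then $\sum_i\sigma(Q_i)\le(1-\eta)\sigma(Q)$. The cubes $P\subset Q$ contained in no $Q_i$ satisfy $\sum\alpha_P\le\lambda^2\sigma(Q)$. Iterating inside each $Q_i$ gives (2.6) with constant $\lambda^2/\eta$.

**(d)⇒(c).** It suffices to treat $k=1$. That case shows that $\mathrm{BP}^1$ implies (SFE) with controlled constants, and the general case follows by induction.

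Given $Q$, choose $E'$ with $\sigma(Q\cap E')\gtrsim\sigma(Q)$. We mark objects associated with $E'$ by primes. Take $b=1_{Q\cap E'}$ and $\tilde Q=Q$. Then $b\,d\sigma=b'd\sigma'$ with $\|b'\|^2_{L^2(\sigma')}\lesssim\sigma(Q)$. Moreover,
$$\int_{Q\cap E'}S_Q(Tb)^2d\sigma\le\sum_{P\subset Q,\ P\cap E'\ne\emptyset}\int_{W_P}|Tb|^2d\nu .$$
On these sets $W_P$ we have $\delta'\lesssim\delta$. The points where $\delta'\ge\delta/4$ therefore contribute at most $C\|T'b'\|^2_{L^2(\nu')}\lesssim\sigma(Q)$.

Suppose that $W_P$ contains a point $x$ with $\delta'(x)<\delta(x)/4$. Since $\operatorname{diam}E'\gtrsim\ell(Q)$, the set $Z_P=E'\cap B(x,\delta(x)/2)$ has $\sigma'(Z_P)\gtrsim\sigma(P)$. On $Z_P$ we have $\delta\approx\ell(P)$ and $\operatorname{dist}(\cdot,P)\lesssim\ell(P)$. So the sets $Z_P$ have bounded overlap, and they lie in a ball of radius $C\ell(Q)$. Since $|Tb|\lesssim1$, these cubes contribute at most $C\sum_P\sigma'(Z_P)\lesssim\sigma(Q)$. Chebyshev's inequality gives (c). ∎

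## 3. Proof of Theorem 2

For $l\ge0$ let $r_l=4^{-2^{l+1}}$ and $a_l=\omega(r_l)-\omega(r_{l+1})$. Since (1.4) fails, $\sum_l2^{l/2}\omega(r_l)=\infty$, and hence $\sum_l2^{l/2}a_l=\infty$. The latter series still diverges when restricted to $\mathcal L=\{l:a_l\ge2^{-l}\}$.

We use Riesz products of Salem–Zygmund type:
$$\phi_l(s)=\operatorname{Im}\prod_{2^l\le j<2^{l+1}}\big(1+i2^{-l/2}\cos(2\pi4^js)\big),\qquad\phi=\sum_{l\in\mathcal L}a_l\phi_l .$$
Each $\phi_l$ is a trigonometric polynomial of degree at most $1/r_l$, and $|\phi_l|\le\sqrt e$. An integer has at most one representation $\sum_j\epsilon_j4^j$ with $\epsilon_j\in\{0,\pm1\}$. Consequently $\int_0^1\phi_l=0$, and for $j\ge0$,
$$\int_0^1\phi_l(s)\cos(2\pi4^js)\,ds=\begin{cases}2^{-1-l/2}&\text{if }2^l\le j<2^{l+1},\\0&\text{otherwise.}\end{cases}\tag{3.1}$$

We claim that $|\phi(s+h)-\phi(s)|\lesssim\omega(h)$ for $h>0$. The terms with $r_l\le h$ contribute $O(\omega(h))$ by telescoping. If there are other terms, let $l_*$ be the largest $l\in\mathcal L$ with $r_l>h$. Then
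$$\sum_{l<l_*}a_l/r_l\le\omega(1)r_{l_*}^{-1/2}\lesssim2^{-l_*}/r_{l_*}\le a_{l_*}/r_{l_*}.$$
By Bernstein's inequality and concavity, those terms contribute at most $Ch\,\omega(r_{l_*})/r_{l_*}\le C\omega(h)$. This proves the claim.

Let $\chi(s)=(1-|s|)_+$. Set $\theta(x,y)=0$ if $x_2=0$. If $4^{-k-1}<|x_2|\le4^{-k}$ with $k\in\mathbb Z$, set
$$\theta(x,y)=16^k\,\chi(4^k(y_1-x_1))\,\chi(4^{k+2}y_2)\,\phi(4^ky_1).$$
On the support, $|x-y|\approx4^{-k}$. So (1.1) and (1.2) hold. Moreover,
$$Tf(x)=4^k|x_2|\int\chi(s-4^kx_1)\phi(s)f(4^{-k}s)\,ds .$$
The integer translates of $\chi$ sum to $1$. Hence $\int\chi(s-s_0)g(s)\,ds=\int_0^1g$ for every $1$-periodic $g$ and every $s_0$. In particular, $T1=0$.

Now take $f(y)=1_{[-1,2]}(y)\sum_{j=1}^{2L}\cos(2\pi4^jy)$, so that $\|f\|_2^2=3L$. Let $0\le x_1\le1$ and $1\le k\le L$. By (3.1), the terms with $j\ge k$ contribute to the integral defining $Tf(x)$ at least
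$$\Sigma_L=\tfrac12\sum_{l\in\mathcal L,\ 2^{l+1}\le L}2^{l/2}a_l .$$
A term with $j<k$ contributes $O(4^{j-k})$, because constants are annihilated. Since $\Sigma_L\to\infty$, for large $L$ we get $\|Tf\|^2_{L^2(\nu)}\gtrsim L(\Sigma_L-C)^2$. So (SFE) fails. ∎

## 4. A one-dimensional inequality

The following estimate is the core of Theorem 3. Its right side involves no derivative of $G$.

**Proposition 5.** *Let $A:\mathbb R\to\mathbb R$ be Lipschitz with compact support, let $f=A'$, and let $G\in W^{1,1}(\mathbb R)$. For $t\ne0$ put*
$$V(x,t)=\int_{\mathbb R}G\Big(\frac{t+A(x)-A(x-h)}h\Big)\frac{|t|\,dh}{h^2}-\int_{\mathbb R}G .$$
*Then, with an absolute constant,*
$$\iint_{\mathbb R^2}|V(x,t)|^2\,\frac{dx\,dt}{|t|}\lesssim\|G\|_\infty^2\|f\|_2^2+\|G\|_2^2\|f\|_1 .$$

We pass to a conjugated Fourier multiplier, as in [CMM]. We then linearise each frequency component of $G$ around the local slope of $A$, in the manner of Bony's paradifferential calculus. The errors produce the first term on the right. The linear terms are summed by orthogonality and an occupation estimate, and they produce the second term.

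Assume $\|G\|_\infty=1$ and $f\not\equiv0$. We use $\hat G(\lambda)=\int G(s)e^{-i\lambda s}ds$ and $D=-i\partial_x$.

### Step 1. Fourier transform in $t$

Substituting $p=t/h$ gives $V=\int[G(p+a(p))-G(p)]\,dp$, where $|a(p)|\le\|f\|_\infty$. Hence $|V|\le2\|f\|_\infty\|G'\|_1$.

Let $G_l$, $l\in\mathbb Z$, be smooth Littlewood–Paley pieces of $G$, with spectra in $2^{l-1}\le|\lambda|\le2^{l+1}$. Then $\sum_{|l|\le l_0}G_l'\to G'$ in $L^1$ as $l_0\to\infty$. By Fatou's lemma, we may replace $G$ in the definition of $V$ by $\sum_{|l|\le l_0}G_l$. The estimates below are uniform in $l_0$.

Define the bounded functions
$$\Phi_l(x,\xi)=\int\hat G_l(h\xi)\,e^{i\xi(A(x)-A(x-h))}\frac{dh}{|h|},\qquad\Phi=\sum_{|l|\le l_0}\Phi_l .$$
Since $\int G_l=0$, Fubini's theorem shows that the inverse Fourier transform of $\Phi(x,\cdot)$ equals $V(x,t)/|t|$ on $t\ne0$. Apply Plancherel's theorem to $\Phi(x,\cdot+s)-\Phi(x,\cdot)$ and integrate against $ds/s^2$. This gives
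$$\int|V(x,t)|^2\frac{dt}{|t|}\lesssim\iint_{\mathbb R^2}\frac{|\Phi(x,\xi)-\Phi(x,\xi')|^2}{|\xi-\xi'|^2}\,d\xi\,d\xi'.\tag{4.1}$$

Let $Y=\{1\le|\xi|\le4\}$. Let $\mathcal K$ be the Hilbert space of functions on $Y$, modulo constants, with norm
$$\|g\|_{\mathcal K}^2=\iint_{Y^2}\frac{|g(\xi)-g(\xi')|^2}{|\xi-\xi'|^2}\,d\xi\,d\xi' .$$
Split the right side of (4.1) using the sets $Y_k=\{2^k\le|\xi|<2^{k+1}\}$. Pairs of points in $Y_k\cup Y_{k+1}$ contribute at most $\|\Phi(x,2^k\cdot)\|^2_{\mathcal K}$. For $k'\ge k+2$, insert one point from each intermediate $Y_i$, apply Cauchy–Schwarz, and average over these points. This bounds the contribution of $Y_k\times Y_{k'}$ by
$$C2^{k-k'}(k'-k)\sum_{k\le i<k'}\|\Phi(x,2^i\cdot)\|_{\mathcal K}^2 .$$
Writing $\Phi_{k,l}(x)=\Phi_l(x,2^k\cdot)|_Y$ and summing, we obtain
$$\iint|V|^2\frac{dx\,dt}{|t|}\lesssim\sum_{k\in\mathbb Z}\Big\|\sum_l\Phi_{k,l}\Big\|^2_{L^2(\mathbb R;\mathcal K)}.\tag{4.2}$$

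**From now on, $j=k-l$ and $r=2^{-j}$.** Note that $\Phi_{k,l}(x)$ depends only on the values of $A$ on $[x-2r,x+2r]$.

### Step 2. Flatness coefficients and an occupation estimate

Let $F(x,\tau)$ be the Poisson extension of $f$. Define
$$\gamma_j(y)^2=\iint_{\mathbb R^2_+}\frac{(r\tau)^{1/2}}{(r+\tau+|x-y|)^2}\,|\tau\nabla F(x,\tau)|^2\,\frac{dx\,d\tau}\tau>0.\tag{4.3}$$
The form of the weight, together with $\iint\tau|\nabla F|^2\approx\|f\|_2^2$, gives
$$\sum_j\|\gamma_j\|_2^2\lesssim\|f\|_2^2,\qquad\gamma_{j-1}\ge2^{-3/4}\gamma_j,\qquad\gamma_j(y')\le\Big(1+\frac{|y-y'|}r\Big)\gamma_j(y).\tag{4.4}$$

The mean value property gives
$$|\nabla F(z,s)|\lesssim\gamma_j(y)(r+s+|z-y|)\,r^{-1/4}s^{-7/4}.$$
Integrate this from $(x,\tau)$ up to height $r+\tau+|x-y|$, then across, then down to $(y,r)$. The result is
$$|F(x,\tau)-F(y,r)|\lesssim\gamma_j(y)\,\frac{r+\tau+|x-y|}{\min(r,\tau)}.\tag{4.5}$$

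**Lemma 6.** *Let $c=F(y,r)$. There is a real function $B$ with $\|B\|_{H^{2/3}(\mathbb R)}\lesssim\gamma_j(y)$ such that $A(y+rx)=\mathrm{const}+crx+rB(x)$ for $|x|\le3$.*

*Proof.* By scaling, take $y=0$ and $r=1$, and write $\gamma=\gamma_0(0)$. Integration by parts and $F_{\tau\tau}=-F_{xx}$ give
$$f-c=\big[F(\cdot,1)-c-F_\tau(\cdot,1)\big]-\partial_x\int_0^1\tau F_x(\cdot,\tau)\,d\tau .$$
The bracket is $O(\gamma)$ on $[-4,4]$. For $\tau\le1$, interior estimates for harmonic functions and (4.3) give
$$\|\tau F_x(\cdot,\tau)\|_{L^2(-4,4)}+\|\tau^2F_{xx}(\cdot,\tau)\|_{L^2(-4,4)}\lesssim\tau^{-1/4}\gamma .$$
Let $\chi\in C_c^\infty(-4,4)$ be real and equal to $1$ on $[-3,3]$. By interpolation, $\|\chi\,\tau F_x(\cdot,\tau)\|_{H^{2/3}}\lesssim\tau^{-11/12}\gamma$, which is integrable on $(0,1)$. Let $B_0$ be the primitive of the bracket that vanishes at $0$. Then $B=\chi\cdot(B_0-\int_0^1\tau F_x\,d\tau)$ has the required properties. ∎

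The next lemma is a form of Gundy's estimate for the density of the area integral [G].

**Lemma 7.** *If $U\ge0$ is bounded, continuous and integrable on $\mathbb R$, then*
$$\iint_{\mathbb R^2_+}U(F)|\nabla F|^2\,\tau\,dx\,d\tau\le\|U\|_1\|f\|_1 .$$

*Proof.* Let $\Psi''=U$ with $\Psi(0)=\Psi'(0)=0$. Then $0\le\Psi(s)\le\|U\|_1|s|$. So the function $h(\tau)=\int\Psi(F(x,\tau))\,dx$ lies between $0$ and $\|U\|_1\|f\|_1$. Harmonicity and integration by parts in $x$ give $h''=\int U(F)|\nabla F|^2dx$.

Thus $h$ is convex and bounded on $(0,\infty)$, so $h'\le0$. For $0<a<b$,
$$\int_a^b(\tau-a)h''(\tau)\,d\tau=(b-a)h'(b)-h(b)+h(a)\le\|U\|_1\|f\|_1 .$$
Let $a\to0$ and $b\to\infty$. ∎

### Step 3. Local linearisation

Put
$$N_l(s)=2^l\int\hat G_l(\lambda)e^{i2^{-l}\lambda s}\frac{d\lambda}{|\lambda|},\qquad w_l=\sum_{a=0}^3|N_l^{(a)}|^2 .$$
The spectrum of $N_l$ lies in $[-2,2]$. Also $\|N_l\|_\infty\lesssim1$ and $\|N_l\|_2^2\approx2^l\|G_l\|_2^2$. By Bernstein's inequality, each derivative of $N_l$ is bounded uniformly in $l$, and
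$$\|w_l\|_1\lesssim2^l\|G_l\|_2^2.\tag{4.6}$$

For $c\in\mathbb R$ define
$$q_c(s)=\frac{N_l(2^lc+s)-N_l(2^lc)}s,\qquad\Lambda_cg(x)=\big[\xi\mapsto q_c(-rD/\xi)g(x)\big]\in\mathcal K .$$
We suppress the dependence on $k$ and $l$. Since $q_c(s)=\int_0^1N_l'(2^lc+vs)\,dv$, the function $q_c$ is the Fourier transform of a finite measure on $[-2,2]$. Hence $\Lambda_cg(x)$ depends only on the values of $g$ on $[x-2r,x+2r]$. Moreover, $\Lambda_c1=0$ in $\mathcal K$.

**Lemma 8.** *Let $J$ be an interval of length $r$ with centre $y$. Put $c=F(y,r)$, $\gamma=\gamma_j(y)$ and $\varepsilon=2^l\gamma$. Then*
$$\|\Phi_{k,l}\|_{L^2(J;\mathcal K)}\lesssim r^{1/2}\gamma\,\varepsilon^{-1/10}.$$
*If $\varepsilon\le1$, then also*
$$\|\Phi_{k,l}-\Lambda_cf\|_{L^2(J;\mathcal K)}\lesssim r^{1/2}\gamma\,\varepsilon .$$

*Proof.* Let $b=2^lB$, with $B$ from Lemma 6. Then $\|b\|_\infty\lesssim\|b\|_{H^{2/3}}\lesssim\varepsilon$. For $\xi\in Y$ set
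$$M_\xi=N_l(2^lc-D/\xi)-N_l(2^lc),\qquad v_\xi=e^{-i\xi b}-1 .$$
A change of variables gives, for $|x|<1$,
$$2^l\Phi_l(y+rx,2^k\xi)=e^{i\xi b(x)}\big[N_l(2^lc-D/\xi)e^{-i\xi b}\big](x).$$
Note that $M_\xi1=0$ and $q_c(-D/\xi)b'=-i\xi M_\xi b$. So, modulo terms independent of $\xi$,
$$2^l\Phi_{k,l}(y+rx)=e^{i\xi b(x)}M_\xi v_\xi(x),\qquad2^l\Lambda_cf(y+rx)=-i\xi M_\xi b(x).\tag{4.7}$$

Since $N_l$ is bounded and Lipschitz, Plancherel's theorem gives
$$\|M_\xi\|_{L^2\to L^2}\lesssim1,\qquad\|M_\xi-M_{\xi'}\|_{H^{2/3}\to L^2}\lesssim|\xi-\xi'|^{2/3}.\tag{4.8}$$
Since $b$ is real, the difference characterisation of $H^{2/3}$ gives $\|v_\xi\|_{H^{2/3}}\lesssim\varepsilon$. Also, $v_\xi-v_{\xi'}$ is $O(\varepsilon|\xi-\xi'|)$ in both $L^2$ and $L^\infty$. Finally, $\|M_\xi v_\xi\|_{L^2(-1,1)}\lesssim1$, because $|v_\xi|\le2$ and the kernel of $M_\xi$ is supported in $[-2,2]$.

Varying the three factors one at a time, we obtain
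$$\|e^{i\xi b}M_\xi v_\xi-e^{i\xi'b}M_{\xi'}v_{\xi'}\|_{L^2(-1,1)}\lesssim\min(1,\varepsilon|\xi-\xi'|^{2/3})\le\varepsilon^{9/10}|\xi-\xi'|^{3/5}.$$
As $3/5>1/2$, the $L^2((-1,1);\mathcal K)$ norm of $e^{i\xi b}M_\xi v_\xi$ is $O(\varepsilon^{9/10})$. Since $2^{-l}=\gamma/\varepsilon$, this is the first claim.

Now let $\varepsilon\le1$. The difference of the two expressions in (4.7) is
$$\bar v_\xi\,M_\xi v_\xi+M_\xi(v_\xi+i\xi b).$$
The space $H^{2/3}(\mathbb R)$ is a Banach algebra contained in $L^\infty$. By the exponential series, $v_\xi$ and its $\xi$-derivative are $O(\varepsilon)$ in this algebra. Likewise $v_\xi+i\xi b$ and its $\xi$-derivative are $O(\varepsilon^2)$. By (4.8), the increments in $\xi$ of the displayed expression are $O(\varepsilon^2|\xi-\xi'|^{2/3})$ in $L^2$. This gives the second claim. ∎

The $\mathcal K$-valued symbol of $\Lambda_c$ is $\mathbf a_c(r\zeta)$, where $\mathbf a_c(\zeta)=[\xi\mapsto q_c(-\zeta/\xi)]$. We claim that
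$$\|\mathbf a_c(\zeta)\|^2_{\mathcal K}\lesssim\min(|\zeta|,|\zeta|^{-1})^2\int_{|s|\le1+|\zeta|}w_l(2^lc+s)\,ds.\tag{4.9}$$
Write $N=N_l(2^lc+\cdot)$. If $|\zeta|\le1$, the function $\mathbf a_c(\zeta)$ has Lipschitz constant $O(|\zeta|\sup_{[-1,1]}|N''|)$ on $Y$. Then (4.9) follows from Sobolev's inequality.

If $|\zeta|>1$, write $q_c(-\zeta/\xi)=\zeta^{-1}[\xi N(0)-\xi N(-\zeta/\xi)]$. Sobolev's inequality handles the first term. For the second, apply
$$\|g\|_{\mathcal K}^2\lesssim|\zeta|\,\|g\|_{L^2(Y)}^2+|\zeta|^{-1}\|g'\|_{L^2(Y)}^2$$
to $g(\xi)=\xi N(-\zeta/\xi)$, and substitute $s=-\zeta/\xi$. This proves (4.9).

The same argument applies to $N_l(2^lc+\cdot)-N_l(2^lc'+\cdot)$. Therefore
$$\|\mathbf a_c(\zeta)\|_{\mathcal K}\lesssim\min(|\zeta|,|\zeta|^{-1/2}),\qquad\|\mathbf a_c(\zeta)-\mathbf a_{c'}(\zeta)\|_{\mathcal K}\lesssim2^l|c-c'|\min(|\zeta|,|\zeta|^{-1/2}).\tag{4.10}$$

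### Step 4. A global linear model

Choose a real even $\psi\in C_c^\infty(-\frac12,\frac12)$ with $\int\psi=0$ and $\int_0^\infty\hat\psi(\tau)^2e^{-\tau}d\tau=1$. Put $\psi_\tau=\tau^{-1}\psi(\cdot/\tau)$ and $g=-\tau\partial_\tau F$. Calderón's reproducing formula reads
$$f=\int_0^\infty\psi_\tau*\psi_\tau*g(\cdot,\tau)\,\frac{d\tau}\tau .$$

For $u\in\mathbb Z$, let $\mathcal T_{j,u}$ be the family of *tiles*
$$P=I\times(2^{-u-1}r,\,2^{-u}r],\qquad I\text{ a dyadic interval of length }r\max(1,2^{-u}).$$
For fixed $j$, the tiles of all the families $\mathcal T_{j,u}$ partition $\mathbb R_+^2$. Hence $f=\sum_u\sum_{P\in\mathcal T_{j,u}}f_P$ in $L^2$, where
$$f_P=\int_0^\infty\psi_\tau*\psi_\tau*(1_Pg)(\cdot,\tau)\,\frac{d\tau}\tau .$$
The function $f_P$ is supported in $3I$, so $\Lambda_cf_P$ is supported in $7I$.

For $P\in\mathcal T_{j,u}$, let $y_P$ be the centre of $I$ and let $c_P=F(y_P,r)$. Call $P$ *good* (for the pair $k,l$) if $2^l\gamma_j(y_P)\le1$. Define
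$$L^u_{k,l}=\sum_{P\in\mathcal T_{j,u}\text{ good}}\Lambda_{c_P}f_P,\qquad\mathcal E_{k,l}=\Phi_{k,l}-\sum_uL^u_{k,l}.$$
Estimate (4.11) below shows that the sum over $u$ converges locally in $L^2$.

### Step 5. The errors

Let $J,y,c,\gamma,\varepsilon$ be as in Lemma 8. For each $u$, only $O(1)$ tiles $P\in\mathcal T_{j,u}$ have $7I\cap J\ne\emptyset$. For these tiles, (4.4) and (4.5) give
$$2^{-|u|}\gamma\lesssim\gamma_j(y_P)\lesssim2^{|u|}\gamma,\qquad2^l|c_P-c|\lesssim2^{|u|}\varepsilon .$$
Bounding the weight in (4.3) from below on $P$ gives
$$\Big(\iint_P|g|^2\frac{dx\,d\tau}\tau\Big)^{1/2}\lesssim r^{1/2}\gamma\max(2^{u/4},2^{-3u/4}).$$
For $\tau\approx2^{-u}r$ we have
$$\sup_\zeta|\hat\psi(\tau\zeta)|\min(|r\zeta|,|r\zeta|^{-1/2})\lesssim\min(2^u,2^{-u/2}).$$
So (4.10) and Plancherel's theorem give the following bounds in $L^2(\mathbb R;\mathcal K)$, for every $c'\in\mathbb R$:
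$$\|\Lambda_{c'}f_P\|\lesssim2^{-|u|/4}r^{1/2}\gamma,\qquad\|(\Lambda_c-\Lambda_{c_P})f_P\|\lesssim2^{-|u|/4}r^{1/2}\gamma\min(1,2^{|u|}\varepsilon).\tag{4.11}$$

Suppose first that $\varepsilon\le1$. If one of these tiles is not good, then $2^{|u|}\varepsilon\gtrsim1$. Hence
$$\Big\|\Lambda_cf-\sum_uL^u_{k,l}\Big\|_{L^2(J;\mathcal K)}\lesssim r^{1/2}\gamma\sum_u2^{-|u|/4}\min(1,2^{|u|}\varepsilon)\lesssim r^{1/2}\gamma\,\varepsilon^{1/10}.$$
Suppose next that $\varepsilon>1$. If one of these tiles is good, then $2^{|u|}\gtrsim\varepsilon$. Hence
$$\Big\|\sum_uL^u_{k,l}\Big\|_{L^2(J;\mathcal K)}\lesssim r^{1/2}\gamma\,\varepsilon^{-1/10}.$$
Combining the two cases with Lemma 8, we get
$$\|\mathcal E_{k,l}\|_{L^2(J;\mathcal K)}\lesssim r^{1/2}\gamma\,\vartheta(\varepsilon),\qquad\text{where }\vartheta(s)=\min(s,1/s)^{1/10}.\tag{4.12}$$

By (4.4), for fixed $k$ and $x$, the number $2^l\gamma_{k-l}(x)$ grows by a factor of at least $2^{1/4}$ when $l$ increases by one. Therefore $\sum_l\vartheta(2^l\gamma_{k-l}(x))\lesssim1$. By Cauchy–Schwarz,
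$$\Big\|\sum_l\mathcal E_{k,l}(x)\Big\|_{\mathcal K}^2\lesssim\sum_l\frac{\|\mathcal E_{k,l}(x)\|^2_{\mathcal K}}{\vartheta(2^l\gamma_{k-l}(x))}.$$
Integrate each summand over the dyadic intervals of length $2^{-j}$. On each of them $\gamma_j$ is constant up to a factor $2$, so (4.12) gives
$$\sum_k\Big\|\sum_l\mathcal E_{k,l}\Big\|^2_{L^2(\mathbb R;\mathcal K)}\lesssim\sum_j\int\gamma_j^2\sum_l\vartheta(2^l\gamma_j)\,dx\lesssim\sum_j\|\gamma_j\|_2^2\lesssim\|f\|_2^2.\tag{4.13}$$

### Step 6. The linear terms

Define
$$U_{l,u}(c)=\int\frac{w_l(2^lc+s)}{(1+2^{-|u|}|s|)^2}\,ds .$$
This function is bounded and continuous. By (4.6), $\|U_{l,u}\|_1\lesssim2^{|u|}\|G_l\|_2^2$. Also, $U_{l,u}(c)\approx U_{l,u}(c')$ whenever $2^l|c-c'|\lesssim2^{|u|}$.

If $P\in\mathcal T_{j,u}$ is good, then (4.5) gives $2^l|F-c_P|\lesssim2^{|u|}$ on $P$. Hence
$$U_{l,u}(c_P)\approx U_{l,u}(F(x,\tau))\qquad\text{for }(x,\tau)\in P.\tag{4.14}$$

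Let $\tau\approx2^{-u}r$ and $|r\zeta|=2^v$. Then $|\hat\psi(\tau\zeta)|^2\lesssim4^{-|v-u|}$. By (4.9), $\|\mathbf a_c(r\zeta)\|_{\mathcal K}^2\lesssim(4^{-|v|}+4^{-|u|})U_{l,u}(c)$. Thus
$$\sup_\zeta|\hat\psi(\tau\zeta)|^2\|\mathbf a_c(r\zeta)\|^2_{\mathcal K}\lesssim4^{-|u|}U_{l,u}(c).\tag{4.15}$$

Fix $k$ and $u$. Different values of $l$ use disjoint ranges of $\tau$. So
$$\sum_lL^u_{k,l}=\int_0^\infty\psi_\tau*h_\tau\,\frac{d\tau}\tau,$$
where, for $\tau$ in the range belonging to $l$,
$$h_\tau=\sum_{P\in\mathcal T_{k-l,u}\text{ good}}\Lambda_{c_P}\big[\psi_\tau*(1_Pg)(\cdot,\tau)\big].$$
The summands are supported in the intervals $7I$, which have bounded overlap. Plancherel's theorem and Cauchy–Schwarz give the standard inequality
$$\Big\|\int_0^\infty\psi_\tau*h_\tau\,\frac{d\tau}\tau\Big\|^2_{L^2(\mathbb R;\mathcal K)}\lesssim\int_0^\infty\|h_\tau\|^2_{L^2(\mathbb R;\mathcal K)}\frac{d\tau}\tau .$$
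Using (4.15) and then (4.14), we obtain
$$\Big\|\sum_lL^u_{k,l}\Big\|^2_{L^2(\mathbb R;\mathcal K)}\lesssim4^{-|u|}\sum_l\sum_{P\in\mathcal T_{k-l,u}}\iint_PU_{l,u}(F)|\nabla F|^2\,\tau\,dx\,d\tau .$$

For fixed $l$ and $u$, the tiles that occur as $k$ varies are pairwise disjoint. Lemma 7 therefore gives
$$\sum_k\Big\|\sum_lL^u_{k,l}\Big\|^2_{L^2(\mathbb R;\mathcal K)}\lesssim4^{-|u|}\sum_l\|U_{l,u}\|_1\|f\|_1\lesssim2^{-|u|}\|G\|_2^2\|f\|_1 .$$
Take square roots and sum over $u$. Together with (4.2) and (4.13), this proves Proposition 5. ∎

## 5. Proof of Theorem 3

Assume $\|\Omega\|_\infty\le1$ and fix a Borel representative. By Fubini's theorem, the choice of representative affects $Tf$ only on a Lebesgue null set. Hypothesis (H) holds with $m=n+1$, $d=n$ and $\upsilon=1$, and (SFE) is then exactly (1.5).

**Lipschitz graphs.** Our class of kernels is invariant under rotations. So let $E$ be the graph of a Lipschitz function $A:\mathbb R^n\to\mathbb R$, and let $\sigma$ be the lift of Lebesgue measure. At the point $(x,A(x)+t)$ we have $\delta\approx|t|$ and $|T1|\approx|V_A(x,t)|$, where
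$$V_A(x,t)=|t|\int_{\mathbb R^n}\theta\big(h,\,t+A(x)-A(x-h)\big)\,dh .$$
By Theorem 1, it suffices to verify (b). After a translation and a dilation, this reduces to proving
$$\int_{|t|<C}\int_{|x|<1}|V_A|^2\,\frac{dx\,dt}{|t|}\lesssim1\qquad\text{when }A(0)=0,\tag{5.1}$$
with constants depending only on $n$ and $\operatorname{Lip}A$.

We may assume that $\Omega$ is smooth. Indeed, averaging over rotations gives smooth even functions $\Omega_i$ with mean zero, such that $|\Omega_i|\le1$ and $\Omega_i\to\Omega$ a.e. By Fubini's theorem and dominated convergence, the corresponding functions $V_A$ converge a.e. Fatou's lemma then applies.

We may also multiply $A$ by a smooth cutoff that equals $1$ on $B(0,2)$ and is supported in $B(0,3)$. For $|x|<1$, this changes the integrand only where $|h|>1$. It therefore changes $V_A$ by $O(|t|)$, which is harmless in (5.1).

For $e\in S^{n-1}$ put $G_e(s)=\theta(e,s)$. Then $G_e\in W^{1,1}(\mathbb R)$ and $|G_e(s)|\le(1+s^2)^{-1}$. Radial projection of the cylinder $S^{n-1}\times\mathbb R$ onto the sphere gives
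$$\int_{S^{n-1}}\int_{\mathbb R}G_e(s)\,ds\,de=\int_{S^n}\Omega=0 .$$
Since $\theta$ is even, $\theta(he,s)=|h|^{-n-1}G_e(s/h)$ for every real $h\ne0$. Polar coordinates therefore give
$$V_A(x,t)=\frac12\int_{S^{n-1}}\bigg[\int_{\mathbb R}G_e\Big(\frac{t+A(x)-A(x-he)}h\Big)\frac{|t|\,dh}{h^2}-\int_{\mathbb R}G_e\bigg]de .$$
Apply Proposition 5 on each line parallel to $e$. By Cauchy–Schwarz in $e$ and Fubini's theorem,
$$\iint|V_A|^2\frac{dx\,dt}{|t|}\lesssim\|\nabla A\|_2^2+\|\nabla A\|_1\lesssim1 .$$
This proves (5.1). So (SFE) holds on all Lipschitz graphs, with a constant depending only on $n$ and the Lipschitz constant.

**UR sets.** Azzam and Schul [AS, Corollary 1.7] proved that a UR set has big pieces of ADR sets that themselves have big pieces of Lipschitz graphs, with controlled constants. So $E$ has $\mathrm{BP}^2$. The implications (d)⇒(a) and (d)⇒(f) of Theorem 1 give (1.5) and the $L^p$ bounds.

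**The converse.** Let $E=e^\perp$ with $e\in S^n$. On the half-space $x\cdot e>0$, the function $T1$ is constant. Its value is the integral of $\Omega$ over the hemisphere centred at $e$. Since $dt/t$ is not integrable at $0$, condition (b) forces this constant to vanish.

So all hemispherical integrals of $\Omega$ vanish. It follows that $\Omega$ has mean zero, and that the hemispherical transform of its odd part vanishes. That transform is injective on odd integrable functions (Funk's theorem; see [R]). Hence $\Omega$ is even. ∎
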